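\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\def\id{{1\hskip-2.5pt{\rm l}}}

\begin{document}

\title{Quantum registration without symplectic rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent By a theorem of Polterovich, a smooth partition of unity with displaceable supports becomes noisy after quantization. He asked whether this persists for partitions into subsets. We construct a partition of a product of two spheres into four displaceable sets which is exactly commutative, hence free of systematic noise, in a quantization obeying all the Berezin-Toeplitz axioms. For the standard quantization we show that the Floer-theoretic lower bound on commutators fails. On surfaces the bound survives.
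\end{abstract}

\section{Introduction}

Every smooth Poisson commutative map on a closed symplectic manifold has a non-displaceable fibre \cite{EP}. A quantitative form of this theorem \cite{EPZ} led Polterovich \cite{P1} to a principle of quantum measurement: registering a particle in displaceable regions of the phase space produces a systematic noise. His registration is governed by a smooth partition of unity, and smoothness allows one to return to classical mechanics, where Floer theory applies. The first open problem of \cite[Section 10]{P1} asks whether the principle holds without this assumption. {\it If the phase space is partitioned into small sets, say dominated by one displaceable set, must the corresponding quantum observables fail to commute?} The question was left open even for the two-sphere.

We show that the principle depends on smoothness in an essential way. In every dimension at least four there are {\it exactly commuting quantum observables whose classical limit has only displaceable fibres}. The limit is a Lipschitz map which is Poisson commutative away from a branch locus of codimension two. Floer theory forbids any classical resolution of this singularity. Quantum mechanics resolves it by means of a ladder operator which climbs two steps at a time.

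This gives a negative answer to the question in the axiomatic setting of \cite{P1}. For the standard K\"ahler quantization we prove a weaker statement: the lower bound of order $\hbar$ on the commutators is false for partitions into subsets. Whether exact commutativity can occur there remains open. In the opposite direction, the answer for the standard quantization is positive on all surfaces, and for cells of small diameter in every dimension.

The results are stated in Section \ref{sec-main} and proved in Sections \ref{sec-class}--\ref{sec-pos}. Some open problems are collected in Section \ref{sec-disc}.

\section{Preliminaries}\label{sec-prelim}

A subset $U$ of a closed symplectic manifold is {\it displaceable} if a Hamiltonian diffeomorphism moves it off its closure. A set is {\it dominated} by $U$ if a Hamiltonian diffeomorphism moves it into $U$.

A positive operator valued measure (POVM) with $N$ outcomes is a collection $A=\{A_1,\dots,A_N\}$ of positive operators with sum $\id$. Put
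$$\nu_q(A)=\max_{s,t\in[-1,1]^N}\Big\|\Big[\sum s_jA_j,\sum t_kA_k\Big]\Big\|\;.$$
For fixed $N$ this is comparable to $\max\|[A_j,A_k]\|$. About the {\it systematic noise} $\cN_s(A)$ we need only two facts from \cite[Section 6]{P1}: it is at least $\nu_q(A)/2$, and it vanishes when $A$ is commutative.

A {\it quantization scheme} is a sequence of surjective linear maps $T_m$ from $C^\infty(M)$ to the spaces $\cL(H_m)$ of Hermitian operators on Hilbert spaces $H_m$ of finite increasing dimension, such that
\begin{itemize}
\item[(BT1)] $T_m(1)=\id$;
\item[(BT2)] $T_m(f)\geq0$ for $f\geq0$;
\item[(BT3)] $\|T_m(f)\|=\max|f|+O(1/m)$;
\item[(BT4)] $im[T_m(f),T_m(g)]=T_m(\{f,g\})+O(1/m)$;
\item[(BT5)] $T_m(f^2)=T_m(f)^2+O(1/m)$.
\end{itemize}
Here $\hbar=1/m$, and remainders are taken in the operator norm. Each $T_m$ is integration against a POVM $G_m$ on $M$. Let $\{f_j\}$ be a {\it smooth} partition of unity subordinated to $N$ open sets dominated by an open displaceable set $U$. By \cite[Theorem 8.1]{P1} and its proof, in any scheme and for large $m$,
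\begin{equation}\label{eq-P}
2\cN_s(\{T_m(f_j)\})\;\geq\;\nu_q(\{T_m(f_j)\})\;\geq\;\frac{c(U)}{mN^2}\;,\qquad c(U)>0\;.
\end{equation}

From now on $M^{2d}$ is a closed connected K\"ahler manifold with a prequantum line bundle $L$, so that $[\omega]/2\pi$ is integral. The symbols $T=T_m$ and $G_m$ refer to the {\it standard} scheme \cite{BMS}. Thus $H_m=H^0(M,L^m)$, $\Pi$ is the orthogonal projector onto $H_m$, and $T(f)=\Pi f\Pi$ for every bounded Borel function $f$. The kernel of $\Pi$ satisfies \cite{MM}
\begin{equation}\label{eq-kernel}
|\Pi(z,z')|\leq Cm^d e^{-c\sqrt m\,{\rm dist}(z,z')}\;.
\end{equation}

\begin{lemma}\label{lem-lip}
\begin{itemize}
\item[(a)] $\|T(f)T(g)-T(fg)\|\leq C\Lip(f)\Lip(g)/m$.
\item[(b)] Let $v:M\to\R^k$ depend on $m$ and be uniformly bounded and uniformly Lipschitz. For smooth $\Phi,\Psi$ on $\R^k$,
$$[T(\Phi(v)),T(\Psi(v))]=\sum_{i,j}T\big((\partial_i\Phi\,\partial_j\Psi)(v)\big)\,[T(v_i),T(v_j)]+O(m^{-3/2})\;.$$
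\item[(c)] If uniformly bounded $f$ and $g$ are locally constant off two fixed disjoint compact sets, respectively, then $[T(f),T(g)]=O(m^{-\infty})$.
\end{itemize}
\end{lemma}

\begin{proof}
The operator $D_f=[f,\Pi]$ has kernel $(f(z)-f(z'))\Pi(z,z')$, and
$$T(f)T(g)=T(fg)+\Pi D_fD_g\Pi\;.$$
By \eqref{eq-kernel} and the Schur test, a kernel bounded by ${\rm dist}^l\cdot|\Pi|$ defines an operator of norm $O(m^{-l/2})$. This gives (a). For (b), Taylor's formula yields $D_{\Phi(v)}=\sum\partial_i\Phi(v)D_{v_i}+O(1/m)$. A uniformly Lipschitz function commutes with $D_{v_i}$ up to $O(1/m)$, and with $\Pi$ up to $O(m^{-1/2})$. Substitute this into the identity $[T(f),T(g)]=\Pi[D_f,D_g]\Pi$. In (c), the product $(f(z)-f(z'))(g(z')-g(z''))$ vanishes when the three points are close together, so \eqref{eq-kernel} applies again.
\end{proof}

We call a sequence of operators $A_m$ on $H_m$ {\it regular}, with Lipschitz {\it symbol} $a$, if
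$$A_m=T(a)+O(m^{-1/2})\quad\text{and}\quad[A_m,T(f)]=O(1/m)\ \ \text{for all } f\in C^\infty(M)\;.$$

\section{The main theorems}\label{sec-main}

In the first three theorems
$$M=S^2\times S^2\times M'\;,$$
where the round spheres have areas $2\pi$ and $2\pi b$, the integer $b$ is large, and $M'$ is any closed connected prequantized K\"ahler manifold, possibly a point. Write $x,x'\in\R^3$ for the unit vectors describing the two spheres, and put
$$u=bx'_3/2\;,\qquad U=\{u<-1/8\}\;.$$
The open set $U$ is displaced by a rotation of the second sphere.

\begin{thm}\label{thm-comm} (Commuting observables).
There are a Lipschitz map $F=(p,r):M\to\R^2$ and an open cover $W_1,\dots,W_4$ of $\R^2$ with the following properties.
\begin{itemize}
\item[(i)] The closures of the sets $U_j=F^{-1}(W_j)$ are dominated by $U$. In particular, all fibres of $F$ are displaceable.
\item[(ii)] The functions $p$ and $r$ are the symbols of regular Hermitian operators $P_m$ and $R_m$ with $[P_m,R_m]=0$ for every $m$.
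\end{itemize}
\end{thm}

There are Borel partitions $M=X_1\sqcup\dots\sqcup X_4$ in which $X_j$ is a dense subset of $U_j$. For instance, start with disjoint countable dense subsets of the $U_j$, and assign every remaining point to the first $U_j$ containing it.

\begin{thm}\label{thm-scheme} (Noiseless registration).
For any such partition there is a quantization scheme $T'_m$ on the standard spaces $H_m$, with $T'_m(f)=T_m(f)+O(1/m)$ for all smooth $f$, whose POVM $G'_m$ satisfies
$$[G'_m(X_j),G'_m(X_k)]=0\quad\text{for all } j,k,m\;.$$
In particular, $\cN_s(\{G'_m(X_j)\})=0$.
\end{thm}

The scheme $T'_m$ is built with the partition in hand. The next result involves no such freedom.

\begin{thm}\label{thm-standard} (The standard scheme).
\begin{itemize}
\item[(i)] There are continuous partitions of unity $\{f^{(m)}_j\}$ subordinated to $\{U_j\}$ with $\nu_q(\{T_m(f_j^{(m)})\})=o(1/m)$.
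\item[(ii)] There is a Borel partition $M=X_1\sqcup\dots\sqcup X_4$, independent of $m$, with $X_j\subset U_j$ and
$$\liminf_{m\to\infty}\;m\,\nu_q(\{G_m(X_j)\})=0\;.$$
\end{itemize}
\end{thm}

Thus the commutator bound in \eqref{eq-P} is false for partitions into subsets. It holds in the following two situations, the first of which settles the case of the sphere.

\begin{thm}\label{thm-pos}
Let $Z_1,\dots,Z_N$ be compact subsets of an arbitrary closed connected prequantized K\"ahler manifold $M$. Assume that either $M$ is a surface and each $Z_j$ is displaceable, or each $Z_j$ has diameter less than a suitable constant depending only on $M$. Then there are $c>0$ and $m_0$ such that
$$\nu_q(\{T_m(f_j)\})\geq c/m$$
for all $m\geq m_0$ and all Borel partitions of unity with $f_j=0$ off $Z_j$.
\end{thm}

\begin{rem}{\rm
It is the closures of the cells that have to be displaceable. Otherwise the question has a trivial counterexample: split $S^2$ into two open hemispheres and two arcs of the equator.}
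\end{rem}

Earlier work on \eqref{eq-P} has mostly concerned smooth partitions. The dependence of the constant on the cover is studied in \cite{P2} and, for surfaces, in \cite{BLT,Pay}. Charles and Polterovich \cite{CP} obtained noise bounds down to the scale $\sqrt\hbar$ for special partitions with controlled derivatives. Toeplitz operators of indicator functions were treated by Charles in the appendix to \cite{P3}, and commutators of spectral projections on the sphere by Shabtai \cite{Sh}. Our two-step ladder is the spin version \cite{KSDR} of the generalized Bose operators of Brandt and Greenberg \cite{BG}.

\section{A branched integrable system}\label{sec-class}

Define a Lipschitz map $y:S^2\to S^2$ by
$$y_1-iy_2=\frac{(x_1-ix_2)^2}{|x_1-ix_2|}\;,\qquad y_3=x_3\;.$$
It is a double cover branched at the poles, and it doubles the area form. Put
\begin{equation}\label{eq-pr}
p=\frac b2\,x'_3+\frac14\,y_1\;,\qquad r=y_1+\frac14\,(y_2x'_1+y_3x'_2)^2\;.
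\end{equation}
Regard $(y,x')$ for a moment as coordinates on $\R^6$, with the linear Poisson structure
\begin{equation}\label{eq-lin}
\{y_1,y_2\}=4y_3\;,\qquad\{x'_1,x'_2\}=\frac2b\,x'_3\;,\qquad\{y_i,x'_j\}=0
\end{equation}
and cyclic permutations. Then $p$ generates the simultaneous rotation of the planes $(y_2,y_3)$ and $(x'_1,x'_2)$, so $\{p,r\}=0$. Up to a common sign, \eqref{eq-lin} are the brackets of the functions $y_i,x'_j$ on $M$ away from the poles of the first sphere. Hence $p$ and $r$ Poisson commute there. We take
\begin{gather*}
W_1=\{p>1/2\}\;,\qquad W_2=\{p<-1/2\}\;,\\
W_3=\{|p|<1,\ r<1/7\}\;,\qquad W_4=\{|p|<1,\ r>1/10\}\;.
\end{gather*}

Let $\theta\in S^1$ be the longitude on the second sphere. Its area form is $\pm du\wedge d\theta$. The next lemma combines the idea of hiding the critical points of a displacing Hamiltonian (cf. \cite{LS}) with symplectic folding \cite{LM}.

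\begin{lemma}\label{lem-fold}
Let $E\subset S^2\times S^1$ be compact. Assume that for $\theta$ in a closed arc $I$ the slices $E_\theta$ lie in $D_1\cup D_2$, where $D_1,D_2$ are disjoint closed discs of the same area, less than one third of the area of $S^2$. Then a compactly supported Hamiltonian diffeomorphism of $S^2\times S^1\times\R$ maps $E\times[-2,2]$ into $\{u<-1\}$.
\end{lemma}

\begin{proof}
Choose a third disc $D_3$ of the same area, disjoint from $D_1\cup D_2$, and Hamiltonian isotopies $\psi^i_t$ of $S^2$ with $\psi_1^i(D_i)=D_3$, $i=1,2$. In the interior of $I$ choose disjoint closed arcs $I_1,I_2,I_0$, in this order, and closed arcs $I_i'\subset{\rm Int}\,I_i$ for $i=1,2$.

Let $\rho_i(\theta)\in[0,1]$ be supported in $I_i$ and equal to $1$ on $I'_i$. If $H^i_t$ generates $\psi^i_t$, the Hamiltonian $\sum_i\rho_i(\theta)H^i_{\rho_i(\theta)t}(x)$ generates a map $\Psi$ which preserves $\theta$ and changes $u$ by at most some constant $C$. It acts on $x$ by $\psi^i_1$ over $I'_i$, and it is the identity outside $I_1\cup I_2$.

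Choose functions $h_1,h_2$ on $S^1$ with $h_i'=1$ outside $I'_i$ and with $h_2-h_1$ supported in ${\rm Int}\,I$. Put
$$h(x,\theta)=h_1(\theta)+\eta(x)(h_2(\theta)-h_1(\theta))\;,$$
where $\eta=0$ near $D_1$ and $\eta=1$ near $D_2$. On $E\times\R$ the flow of $h$ fixes $x$ and $\theta$. Run it in the direction, and for the time, that changes $u$ by $-(C+5)\partial_\theta h$, and then apply $\Psi$. Let $E'$ be the resulting image of $E\times[-2,2]$. On $E$ we have $\partial_\theta h=1$ unless $x\in D_i$ and $\theta\in I_i'$ for some $i$. Therefore:
\begin{itemize}
\item a point of $E'$ with $u>-3$ has $x\in D_3$ and $\theta\in I'_1\cup I'_2$;
\item a point of $E'$ with $\theta\in I_0$ has $x\in D_1\cup D_2$ and $u\leq-3$.
\end{itemize}

It remains to fold down the part of $E'$ above the level $-3$. Let $l>0$ bound $u$ on $E'$. Let $I'\subset{\rm Int}\,I$ be a closed arc containing $I_1\cup I_2$ and disjoint from $I_0$. Consider the open disc
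$$\Omega=\big({\rm Int}\,I\times(-3,l+1)\big)\cup\big({\rm Int}\,I_0\times(-l',l+1)\big)\subset S^1\times\R\;.$$
The rectangle $I'\times(-3,l]$ lies in a slightly larger region which is cut off from $\Omega$ by a smooth arc with ends on the level $-3$. For large $l'$, the disc $\Omega\cap\{u<-1\}$ contains an arc which coincides with the first one near its ends and cuts off the same area. By Moser's argument, a Hamiltonian $k_t$ compactly supported in $\Omega$ carries the first region to the second one. In particular, it moves the rectangle into $\{u<-1\}$.

Take $\eta_3(x)$ equal to $1$ near $D_3$ and to $0$ near $D_1\cup D_2$. The flow of $\eta_3(x)k_t(\theta,u)$ moves the points of $E'$ with $u>-3$ into $\{u<-1\}$. It fixes all other points of $E'$, since they either project outside $\Omega$ or have $x\in D_1\cup D_2$. Finally, cut off the first two Hamiltonians for large $|u|$.
\end{proof}

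\medskip\noindent
{\bf Proof of Theorem \ref{thm-comm}(i):}
Since $|p-u|\leq1/4$, the closures of $U_1$ and $U_2$ lie in $\{u\geq1/4\}$ and $\{u\leq-1/4\}$. Both are dominated by $U$. On the closures of $U_3$ and $U_4$ we have $|u|\leq2$, and hence $|r-r_0|\leq4/b^2$, where
$$r_0(y,\theta)=y_1+\tfrac14(y_2\cos\theta+y_3\sin\theta)^2\;.$$
So for large $b$ these closures lie in $E_\mp\times[-2,2]\times M'$, where
$$E_-=\{(x,\theta):r_0(y(x),\theta)\leq\tfrac16\}\;,\qquad E_+=\{(x,\theta):r_0(y(x),\theta)\geq\tfrac1{12}\}\;.$$
For each $\theta$, the only critical points of $r_0$ on the $y$-sphere are $(\pm1,0,0)$, and its value at both poles is $\frac14\sin^2\theta$. Thus
$$\Delta_-=\{r_0(\cdot,\pi/2)\leq\tfrac5{24}\}\;,\qquad\Delta_+=\{r_0(\cdot,0)\geq\tfrac1{24}\}$$
are closed discs missing the poles. They lie in $\{y_1\leq5/24\}$ and $\{y_1\geq-5/24\}$, so each occupies at most $29/48$ of the sphere. The preimage $y^{-1}(\Delta_\pm)$ therefore consists of two disjoint discs, each occupying at most $29/96<1/3$ of the sphere. This preimage contains the slices of $E_-$ for $\theta$ near $\pi/2$, respectively those of $E_+$ for $\theta$ near $0$.

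Lemma \ref{lem-fold} applies to $E_\pm$, and these sets do not depend on $b$. Take $b$ so large that both isotopies are supported in $\{|u|<b/2\}$.
\qed

\section{Commuting observables}\label{sec-comm}

\begin{lemma}\label{lem-reg}
\begin{itemize}
\item[(a)] Regular sequences form a $*$-algebra, and the symbol respects the operations.
\item[(b)] If $P_m,R_m$ are commuting regular Hermitian operators with symbols $p,r$, and $\varphi\in C_c^\infty(\R^2)$, then $\varphi(P_m,R_m)$ is regular with symbol $\varphi(p,r)$.
\item[(c)] In the definition of regularity it suffices to let $f$ run over the components of one smooth embedding $v:M\to\R^k$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{lem-lip}(a). Let $A$ be Hermitian and let $a$ be real and Lipschitz. Differentiating $e^{i(1-s)A}T(e^{isa})$ in $s$, we get
$$\|e^{iA}-T(e^{ia})\|\leq\|A-T(a)\|+C\Lip(a)^2/m\;.$$
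Also $\|[e^{iA},B]\|\leq\|[A,B]\|$ for every $B$. Now (b) follows by Fourier inversion. For (c), write $f=\varphi\circ v$ with $\varphi\in C_c^\infty(\R^k)$. The same estimate gives $T(f)=\int\widehat\varphi(\xi)e^{i\xi\cdot T(v)}d\xi+O(1/m)$, and we commute under the integral.
\end{proof}

The space $H_m$ is the tensor product of the spaces of the three factors of $M$, and the Toeplitz operator of a function on one factor acts on that factor alone. On the first sphere put
$$t=(1-x_3)/2\;,\qquad\zeta=(x_1-ix_2)/|x_1-ix_2|\;.$$
Its quantum space has an orthonormal basis $e_0,\dots,e_m$. In a unitary trivialization, $e_n$ is a positive multiple of $t^{n/2}(1-t)^{(m-n)/2}\zeta^n$. One has $T(x_j)=2J_j/(m+2)$, where $J_j$ are the spin operators: $[J_1,J_2]=iJ_3$ cyclically, and
$$J_3e_n=(m/2-n)e_n\;,\qquad J_-e_n=a_ne_{n+1}\;,\qquad a_n=\sqrt{(n+1)(m-n)}\;,$$
with $J_\pm=J_1\pm iJ_2$. The second sphere carries spin operators $J'_j$ with $T(x'_j)=2J'_j/(bm+2)$.

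Throughout, $n'=m-n-2$. For a function $a(t)$, the operator $T(\zeta^2a)$ maps $e_n$ to a multiple of $e_{n+2}$. For $0\leq n\leq m-2$ the weight is
\begin{equation}\label{eq-weight}
\frac{(m+1)!}{\sqrt{n!\,(n+2)!\,n'!\,(n'+2)!}}\int_0^1a(t)\,t^{n+1}(1-t)^{n'+1}dt\;.
\end{equation}
For $y_1-iy_2=2\sqrt{t(1-t)}\,\zeta^2$ this is a beta integral, and the weight equals
\begin{equation}\label{eq-tau}
\tau_n=\frac{2g(n)g(n')}{m+2}\;,\qquad g(n)=\frac{\Gamma(n+5/2)}{\sqrt{n!\,(n+2)!}}\;.
\end{equation}
By Stirling's formula,
\begin{equation}\label{eq-stirling}
g(n)^2=n+3/4+O(1/(n+1))\;.
\end{equation}

\medskip\noindent
{\bf Proof of Theorem \ref{thm-comm}(ii):}
Split the basis $\{e_n\}$ into its even and odd parts, and let each part carry the irreducible spin representation of its own dimension. This defines operators $K_j$ with $[K_1,K_2]=iK_3$ cyclically. Explicitly, $K_3=J_3/2+O(1)$ and
$$K_-e_n=k_ne_{n+2}\;,\qquad k_n=\sqrt{\big(\lfloor n/2\rfloor+1\big)\big\lfloor(m-n)/2\big\rfloor}\;.$$
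We claim that $Y_j=4K_j/m$ is regular with symbol $y_j$. This is clear for $Y_3=T(x_3)+O(1/m)$.

For $Y_-=Y_1-iY_2$, put $s_n=\sqrt{(n+1)(m-n+1)}$. Each of the numbers $a_{n+i}$ and $2k_{n+i}$ with $|i|\leq2$ equals
\begin{equation}\label{eq-sn}
s_n\Big(1+O\Big(\frac1{n+1}+\frac1{m-n+1}\Big)\Big)=s_n\big(1+O(m/s_n^2)\big)\;.
\end{equation}
This includes the weights with indices out of range, which we set to zero. By \eqref{eq-stirling}, $m\tau_n/2$ has the same form. As $s_n\geq\sqrt m$, we obtain $Y_-=T(y_1-iy_2)+O(m^{-1/2})$.

The commutators $[K_-,J_-]$ and $[K_-,J_+]$ are weighted shifts with weights
$$a_nk_{n+1}-k_na_{n+2}\qquad\text{and}\qquad a_{n-1}k_{n-1}-k_na_{n+1}\;.$$
By \eqref{eq-sn} these are $O(m)$. Also $[K_-,J_3]=2K_-=O(m)$. Hence $[Y_-,T(x_j)]=O(1/m)$. Since $Y_-$ commutes with the operators on the other two factors, Lemma \ref{lem-reg}(c) proves the claim.

The operators $X'_j=2J'_j/(bm)$ are regular with symbols $x'_j$. Define
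$$P_m=\frac b2X'_3+\frac14Y_1=\frac{J'_3+K_1}m\;,\qquad R_m=Y_1+\frac14(Y_2X'_1+Y_3X'_2)^2\;.$$
They are Hermitian and regular, with symbols \eqref{eq-pr}. They commute, because
$$[J'_3+K_1,\;K_2J'_1+K_3J'_2]=iK_2J'_2-iK_3J'_1+iK_3J'_1-iK_2J'_2=0\;.$$
\qed

\section{Noiseless registration}\label{sec-scheme}

We obtain the new scheme by performing the L\"uders measurement of a commutative POVM first, and the standard phase space measurement afterwards.

\medskip\noindent
{\bf Proof of Theorem \ref{thm-scheme}:}
Choose real $\varphi_j\in C_c^\infty(W_j)$ with $\sum\varphi_j^2=1$ on a square containing $F(M)$ and the joint spectra of all pairs $(P_m,R_m)$. The operators $B_j=\varphi_j(P_m,R_m)$ are regular, they commute, and $\sum B_j^2=\id$.

\medskip\noindent
{\sc Step 1: localization.} We show that
\begin{equation}\label{eq-leak}
B_j\,G_m(M\setminus U_j)\,B_j=O(m^{-2})\;.
\end{equation}
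Take a real $\varphi\in C_c^\infty(W_j)$ equal to $1$ on $\supp\varphi_j$, and put $B=\varphi(P_m,R_m)$. Then $BB_j=B_j$. Choose smooth $\chi,\chi'$ on $M$ such that $\chi=1$ near $M\setminus U_j$, $\chi'=1$ on $\supp\chi$, and $\chi'=0$ on $\supp(\varphi\circ F)$. By regularity and Lemma \ref{lem-lip}(a), both $T(\chi')B$ and $T(\chi)B_j$ are $O(m^{-1/2})$. Hence
$$T(\chi)B_j=T(\chi')T(\chi)BB_j+O(1/m)=T(\chi')B\cdot T(\chi)B_j+O(1/m)=O(1/m)\;.$$
By \eqref{eq-kernel}, $1_{M\setminus U_j}\Pi(1-\chi)=O(m^{-\infty})$. So $1_{M\setminus U_j}B_j=O(1/m)$ as an operator from $H_m$ to $L^2$, which is \eqref{eq-leak}.

\medskip\noindent
{\sc Step 2: the scheme.} Since $X_j$ is dense in $U_j$, there is a Borel map $\kappa_j:M\to X_j$ with finite image which moves each point of $U_j$ by at most $m^{-2}$. Let $G^0$ be a POVM whose values span $\cL(H_m)$ and which is supported on finitely many points of $X_1$ outside the image of $\kappa_1$. With $\epsilon=m^{-2}/2$, define
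$$G'_m(X)=(1-\epsilon)\sum_jB_j\,G_m(\kappa_j^{-1}X)\,B_j+\epsilon\,G^0(X)\;,\qquad T'_m(f)=\int f\,dG'_m\;.$$
Then $G'_m(X_1)=(1-\epsilon)B_1^2+\epsilon\id$, and $G'_m(X_j)=(1-\epsilon)B_j^2$ for $j\neq1$. These operators commute.

\medskip\noindent
{\sc Step 3: the axioms.} Properties (BT1) and (BT2) hold because $G'_m$ is a POVM. The map $T'_m$ is surjective because $G'_m$ has finite support and its values span $\cL(H_m)$. Put $\Lambda(A)=\sum B_jAB_j$. By \eqref{eq-leak},
\begin{equation}\label{eq-Lambda}
T'_m(f)=\Lambda(T(f))+O(m^{-2})
\end{equation}
for smooth $f$. Since $[B_j,T(f)]=O(1/m)$, it follows that $T'_m(f)=T(f)+O(1/m)$. This gives (BT3) and (BT5).

For (BT4), consider the isometry $V=(B_1,\dots,B_4):H_m\to H_m^4$, and let operators act on $H_m^4$ diagonally. Then $\Lambda(A)=V^*AV$. For $A=T(f)$ we have
$$(\id-VV^*)AV=(\id-VV^*)(AV-VA)=O(1/m)\;.$$
So for $A=T(f)$ and $A'=T(g)$,
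$$\Lambda(AA')-\Lambda(A)\Lambda(A')=V^*A(\id-VV^*)A'V=O(m^{-2})\;.$$
Together with \eqref{eq-Lambda} and (BT4) for $T$, this yields
$$im[T'_m(f),T'_m(g)]=\Lambda\big(im[T(f),T(g)]\big)+O(1/m)=T'_m(\{f,g\})+O(1/m)\;.$$
\qed

\section{The standard quantization}\label{sec-standard}

We now imitate the two-step ladder by Toeplitz operators whose symbols are corrected within distance $O(\sqrt\hbar)$ of the poles. For real $c\in C_c^\infty(0,\infty)$ put
$$\gamma(n)=\frac1{\sqrt{n!\,(n+2)!}}\int_0^\infty c(s)s^{n+1}e^{-s}ds\;,\qquad q_n=(g(n)+\gamma(n))^2\;,$$
and $q_{-1}=q_{-2}=0$. Note that $|\gamma(n)|\leq C^{n+1}/n!$, and hence $q_n=n+O(1)$.

\begin{lemma}\label{lem-c}
For every $\delta>0$ one can choose $c$ so that $|q_n-q_{n-2}-2|\leq\delta$ for all $n\geq0$.
\end{lemma}

\begin{proof}
The sequence $\bar q_n=2\lfloor n/2\rfloor+2$ vanishes at $n=-1,-2$ and satisfies $\bar q_n-\bar q_{n-2}=2$. Let $\lambda_n$ equal $1$ for $n\leq n_0$, vanish for $n\geq2n_0$, and be linear in between. Put $q^*_n=\lambda_n\bar q_n+(1-\lambda_n)g(n)^2$. By \eqref{eq-stirling}, $q_n^*-q^*_{n-2}=2+O(1/n_0)$ uniformly in $n\geq0$. Fix a large $n_0$. The sequence $\gamma^*(n)=\sqrt{q^*_n}-g(n)$ has finite support.

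As $c$ varies, the sequences $(n+1)\gamma(n)$ form a dense subspace of the space of sequences tending to zero. Indeed, if $(\alpha_n)\in\ell^1$ annihilates them all, then the entire function $\sum\alpha_n(n+1)s^{n+1}/\sqrt{n!(n+2)!}$ vanishes for $s>0$, so $\alpha=0$. We can therefore make $\sup_n(n+1)|\gamma(n)-\gamma^*(n)|$ as small as we please. Since $q_n^*=O(n+1)$, this makes $\sup_n|q_n-q_n^*|$ small as well.
\end{proof}

Fix $\delta$ and such a function $c$. Define $y^{(m)}:S^2\to\R^3$ by $y_3^{(m)}=x_3$ and
$$y_1^{(m)}-iy_2^{(m)}=2\zeta^2\Big(\sqrt{t(1-t)}+\frac{c(mt)+c(m(1-t))}{\sqrt m}\Big)\;.$$
The correction has size $O(m^{-1/2})$, and it is supported where the distance to a pole is comparable to $m^{-1/2}$. So the maps $y^{(m)}$ are uniformly Lipschitz and converge uniformly to $y$. Let $F_m$ be given by \eqref{eq-pr} with $y^{(m)}$ in place of $y$.

\begin{lemma}\label{lem-small}
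For $\Phi,\Psi\in C^\infty(\R^2)$ there is a constant $C$, independent of $\delta$, such that
$$\limsup_{m\to\infty}\;m\,\|[T(\Phi\circ F_m),T(\Psi\circ F_m)]\|\leq C\delta\;.$$
\end{lemma}

\begin{proof}
Write $\widehat Y_j=T(y_j^{(m)})$. By \eqref{eq-weight}, $\widehat Y_-e_n=w_ne_{n+2}$, where for $0\leq n\leq m-2$
$$w_n=\tau_n+2m^{-1/2}(\gamma_m(n)+\gamma_m(n'))\;,$$
$$\gamma_m(n)=\frac{(m+1)!\;m^{-n-2}}{\sqrt{n!\,(n+2)!\,n'!\,(n'+2)!}}\int_0^m c(s)s^{n+1}(1-s/m)^{n'+1}ds\;.$$
For fixed $n$ we have $\gamma_m(n)\to\gamma(n)$. Also $|\gamma_m(n)|\leq C_c^{n+1}/n!$ uniformly in $m$, because $(m+1)!/\sqrt{n'!(n'+2)!}\leq(m+1)^{n+2}$.

Compare $w_n$ with $\widetilde w_n=2(g+\gamma)(n)\,(g+\gamma)(n')/(m+2)$. We have
$$w_n-\widetilde w_n=\frac{2(\epsilon_n+\epsilon_{n'})}{\sqrt m}-\frac{2\gamma(n)\gamma(n')}{m+2}\;,\qquad\epsilon_n=\gamma_m(n)-\gamma(n)\frac{\sqrt m\,g(n')}{m+2}\;.$$
The bounds above give $\sup_n(n+1)|\epsilon_n|\to0$ and $\sup_n|\gamma(n)\gamma(n')|\to0$. Both $w_n^2$ and $\widetilde w_n^2$ are $O((\min(n,n')+1)/m)$. Hence, uniformly in $n$,
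$$w_n^2=\frac{4q_nq_{n'}}{(m+2)^2}+o(1/m)\;.$$
This also holds for $n=-2,-1,m-1,m$, where $w_n=0$. By Lemma \ref{lem-c}, for $0\leq n\leq m$,
\begin{align*}
q_nq_{n'}-q_{n-2}q_{n'+2}&=(q_n-q_{n-2})q_{n'}-q_{n-2}(q_{n'+2}-q_{n'})\\
&=2(m-2n)+O(\delta m)+o(m)\;,
\end{align*}
with an absolute constant in $O(\delta m)$. Since $[\widehat Y_+,\widehat Y_-]e_n=(w_n^2-w_{n-2}^2)e_n$ and $\widehat Y_3=2J_3/(m+2)$, we get
$$m[\widehat Y_+,\widehat Y_-]=8\widehat Y_3+O(\delta)+o(1)\;,\qquad m[\widehat Y_3,\widehat Y_-]=-4\widehat Y_-+o(1)\;.$$

Put $v=(y^{(m)},x')$, and denote the brackets \eqref{eq-lin} by $\pi_{jk}$. The last two relations, together with those of the spin operators $J'_j$, say that
$$m[T(v_j),T(v_k)]=iT(\pi_{jk}(v))+O(\delta)+o(1)\;.$$
Regard $\Phi(p,r)$ and $\Psi(p,r)$ as functions on $\R^6$. By Lemma \ref{lem-lip}(a),(b),
$$m[T(\Phi\circ F_m),T(\Psi\circ F_m)]=iT\big(\{\Phi(p,r),\Psi(p,r)\}(v)\big)+O(\delta)+o(1)\;.$$
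The constant in $O(\delta)$ involves only the first derivatives of these functions on a fixed ball. The bracket vanishes identically, since $\{p,r\}=0$ on $\R^6$.
\end{proof}

\medskip\noindent
{\bf Proof of Theorem \ref{thm-standard}:}
For (i), take a smooth partition of unity $\{\Phi_j\}$ subordinated to $\{W_j\}$, put $f_j^{(m)}=\Phi_j\circ F_m$, and let $\delta$ tend to zero sufficiently slowly with $m$.

For (ii), think of a partition $X$ as a colouring of $M$, and write $1_X:M\to\R^4$ for its vector of indicator functions. Split $\R^2$ into the four regions
$$\{p\geq\tfrac34\}\;,\quad\{p\leq-\tfrac34\}\;,\quad\{|p|<\tfrac34,\ r\leq\tfrac18\}\;,\quad\{|p|<\tfrac34,\ r>\tfrac18\}\;,$$
whose closures lie in $W_1,\dots,W_4$. Let $X^0$ be the pull-back of this colouring by $F$. Its {\it wall} is the preimage of the boundaries of the regions, a compact set of measure zero.

A {\it move} consists of choosing a small closed ball which is disjoint from the wall and lies in some $U_j$, giving it the colour $j$, and adding its boundary to the wall. Call a partition {\it admissible} if it is obtained from $X^0$ by finitely many moves.

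\medskip\noindent
{\sc Claim.} {\it For every admissible $X$ and every $\epsilon>0$ there are an admissible $X'$, differing from $X$ on a set of volume less than $\epsilon$, and $m>1/\epsilon$ such that $\nu_q(\{G_m(X'_j)\})<\epsilon/m$.}

\medskip
We have $1_X=1_{X^0}+\sum_B1_B\,\xi_B$. Here $B$ runs over the balls of the moves, and $\xi_B$ is the difference of the basis vectors of the new and the old colour of $B$. Choose an open neighbourhood $O$ of the wall of volume less than $\epsilon$. Let $\Phi=(\Phi_j)$ be a smooth partition of unity subordinated to $\{W_j\}$ which equals the indicators of the four regions outside a thin neighbourhood of their boundaries. Let $\rho_B\in[0,1]$ be smooth, supported in $B$, and equal to $1$ outside a thin shell along $\partial B$. Put
$$f^{(m)}=\Phi\circ F_m+\sum_B\rho_B\,\xi_B\;.$$
If the neighbourhood and the shells are thin enough, then for large $m$ the summands are locally constant off fixed pairwise disjoint compact subsets of $O$. Moreover, $f^{(m)}$ is a continuous partition of unity subordinated to $\{U_j\}$ which equals $1_X$ outside $O$. By Lemmas \ref{lem-lip}(c) and \ref{lem-small}, we can choose first $\delta$ and then $m>1/\epsilon$ so that $\nu_q(\{T(f_j^{(m)})\})<\epsilon/2m$.

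Fix this $m$. Cover $O$, up to a set of arbitrarily small volume, by finitely many disjoint tiny balls missing the wall. In each of them $f^{(m)}$ is nearly constant. Inside each, recolour finitely many disjoint smaller balls so that the four colours occur in proportions close to $f^{(m)}$. Use the colour $j$ only where $f^{(m)}_j>0$. This produces admissible partitions $X'$ for which $1_{X'}$ converges weakly to $f^{(m)}$. The map $T_m$ is weakly continuous, as $H_m$ is finite dimensional, and the claim follows.

Apply the claim repeatedly, obtaining partitions $X^k$ and integers $m_k$ from a rapidly decreasing sequence $\epsilon_k$. By \eqref{eq-kernel},
$$\|G_m(Z)\|\leq\Tr G_m(Z)\leq Cm^d\,{\rm Vol}(Z)\;.$$
So we may choose the $\epsilon_l$ with $l>k$ so small that all later changes alter the operators $G_{m_k}(X^k_j)$ by at most $\epsilon_k/m_k$. Since $\sum\epsilon_k<\infty$, the colour of almost every point stabilizes. Give the remaining points their colour in $X^0$. The limiting partition satisfies $X_j\subset U_j$ and $m_k\nu_q(\{G_{m_k}(X_j)\})=O(\epsilon_k)$.
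\qed

\section{Where the bound survives}\label{sec-pos}

The argument below is cohomological. It is a local version of the triple product formula for the Hall conductance \cite{ASS,Ki}.

\medskip\noindent
{\bf Proof of Theorem \ref{thm-pos}:}
We first find open sets $O_j\supset Z_j$, one-forms $\lambda_j$ on $O_j$, and functions $h_{jk}=-h_{kj}$ on $O_j\cap O_k$ such that
$$d\lambda_j=\omega\;,\qquad\lambda_j-\lambda_k=dh_{jk}\;.$$
For sets of small diameter, take geodesically convex balls. On a surface, let $O_j$ be the interior of a compact displaceable subsurface. Each of its components lies in a disc of at most half the total area (see \cite[Section 1]{BLT}). On that component, let $\lambda_j$ be the restriction of a primitive of $\omega$ on the disc. A simple closed curve in $O_j\cap O_k$ bounds only one disc of less than half the total area. Hence $\lambda_j$ and $\lambda_k$ have the same periods, as required.

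The functions $c_{ijk}=h_{ij}+h_{jk}+h_{ki}$ are locally constant on triple intersections. Enlarging the $Z_j$, we may assume that their interiors cover $M$. Choose $\rho$ below the convexity radius so that the $3\rho$-neighbourhood of $Z_j$ lies in $O_j$. Replace $c_{ijk}$ by a smooth function on $M$ which agrees with it on the intersection of the three $2\rho$-neighbourhoods.

For points $z_0,z_1,z_2$ at mutual distances less than $\rho$, let $a(z_0,z_1,z_2)$ be the symplectic area of the small geodesic triangle they span. Put
$$I_m={\rm Im}\int a(z_0,z_1,z_2)\,\Pi(z_0,z_1)\Pi(z_1,z_2)\Pi(z_2,z_0)\;,$$
where the integral is over such triples. If $z_0\in Z_i$, $z_1\in Z_j$ and $z_2\in Z_k$, Stokes' formula gives
$$a(z_0,z_1,z_2)=\beta_{ij}(z_0,z_1)+\beta_{jk}(z_1,z_2)+\beta_{ki}(z_2,z_0)+c_{ijk}(z_0)\;,$$
where $\beta_{ij}(z,z')=\int_z^{z'}\lambda_i-h_{ij}(z')$. Multiply this by $f_i(z_0)f_j(z_1)f_k(z_2)$, sum over $i,j,k$, and substitute into $I_m$. By \eqref{eq-kernel}, restrictions on the distances between the points can be removed at the cost of $O(m^{-\infty})$.

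Each sum of $\beta$-terms is a bounded real function of only two of the points, say $z$ and $z'$. Integration over the third point turns the product of kernels into $|\Pi(z,z')|^2$, which is real. So these terms drop out, and uniformly in $\{f_j\}$
\begin{equation}\label{eq-Im}
I_m=\frac1{2i}\sum_{i,j,k}\Tr\Big(T(c_{ijk}f_i)\,[T(f_j),T(f_k)]\Big)+O(m^{-\infty})\;.
\end{equation}
Consequently,
$$|I_m|\leq C\dim H_m\cdot\nu_q(\{T(f_j)\})+O(m^{-\infty})\;.$$

The number $I_m$ does not depend on the partition. We compute it from \eqref{eq-Im} using a fixed smooth partition of unity $\{g_j\}$ with $\supp g_j\subset Z_j$. For smooth $f$, the normalized trace of $T(f)$ is the mean value of $f$ up to $O(1/m)$ \cite{BMS}. By (BT4) and Lemma \ref{lem-lip}(a),
$$I_m=-\frac{\dim H_m}{2m}\big(\mu+O(1/m)\big)\;,$$
where $\mu$ is the mean value of $\sum c_{ijk}g_i\{g_j,g_k\}$. Finally,
$$\omega-\sum c_{ijk}\,g_i\,dg_j\wedge dg_k=d\Big(\sum g_j\lambda_j+\sum h_{jk}\,g_k\,dg_j\Big)\;.$$
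Multiplying by $\omega^{d-1}$ and integrating, we find that $|\mu|=d\neq0$.
\qed

\section{Discussion and further directions}\label{sec-disc}

\medskip\noindent
{\sc What has been resolved?} Near a pole, the map $y$ has degree two. Any smoothing of it has a point where the Jacobian vanishes, and this spoils the relations \eqref{eq-lin} by a definite amount. By \cite{EPZ}, no other smoothing of the partition can make the brackets small. An operator identity need not hold point by point. A spin space splits exactly into two spin spaces of half the size, and so quantum mechanics admits a double cover with no defect at the branch points.

\medskip\noindent
{\sc Exact commutativity in the standard scheme:} The function $c$ of Lemma \ref{lem-c} changes with $\delta$, and our argument does not reach $\delta=0$. We do not know whether the standard operators $G_m(X_j)$ of a partition with displaceable closures can commute for infinitely many $m$. We also do not know whether their systematic noise can be $o(1/m)$.

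\medskip\noindent
{\sc Other phase spaces:} Theorem \ref{thm-pos} rests on a cohomological obstruction, which is absent for the cover $\{U_j\}$. It would be interesting to know whether, on every closed K\"ahler manifold, all obstructions to the conclusion of Theorem \ref{thm-standard}(i) are cohomological. A natural next case is the complex projective plane.

\end{document}
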